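\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumerate,hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hq}{/\!\!/}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\Hilb}{\mathrm{Hilb}^{\mathrm{sm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
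\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Scanning the moduli of smooth subvarieties of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Pontryagin--Thom construction maps the locus of smooth subvarieties in a Hilbert scheme to a space of sections of a bundle of Thom spaces. Aumonier showed that this section space computes the stable homology of the moduli of hypersurfaces, and asked what happens in higher codimension. We answer the question for codimension two in $\bP^n$. For $n=3,4,5$, the map is an integral homology isomorphism in a growing range of degrees on natural families of arithmetically Cohen--Macaulay curves, surfaces and threefolds. For $n\geq 6$, it fails to be one in degree two on every component. The proof rests on a new $h$-principle for degeneracy loci in any codimension. Its range grows with the size of the defining matrix, and it holds even for matrices of linear forms.
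\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective complex variety of dimension $n$, and let $Z\subset X$ be a smooth subvariety of codimension $c$. Each tangent space of $Z$ is a point of the Grassmann bundle $\Gr_c(TX)$ of subspaces of codimension $c$. The corresponding normal space is a fibre of the tautological quotient bundle $\gamma^\perp$. Write $\Theta_c\to X$ for the fibrewise Thom space of $\gamma^\perp$. Collapsing the complement of a tubular neighbourhood of $Z$ gives a continuous section of $\Theta_c$. In families, this defines the \emph{scanning map}
\[
 \sigma\colon \Hilb_c(X)\lra \Gamma(\Theta_c)
\]
on the open subscheme of the Hilbert scheme which parameterises such $Z$.

When $c=n$, the source is a configuration space, and $\sigma$ is a homology isomorphism in a stable range by a theorem of McDuff \cite{McD75}. When $c=1$, the target computes the stable homology of the source by a theorem of Aumonier \cite{Aum23}, which builds on \cite{Tom14,Aum25}. For further work on hypersurfaces, see \cite{AC23,AD23,Aum26}. In \cite[Remark~7.4]{Aum23}, Aumonier asks whether $\Theta_c$ is related to the Hilbert scheme in higher codimension. For differentiable surfaces in a manifold there is such a theorem, due to Cantero and Randal-Williams \cite{CRW17}. We know of no algebraic one for subvarieties whose dimension and codimension are both at least two.

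Our main objects are the following. A subvariety $Z\subset\bP^n$ is \emph{arithmetically Cohen--Macaulay} (ACM) if its homogeneous coordinate ring is Cohen--Macaulay. In codimension two, it is then cut out by the maximal minors of an $(r+1)\times r$ matrix of forms. Fix $0\leq a<n$ and positive integers $\mathbf m=(m_0,\dots,m_n)$ with
\[
 m_0+\dots+m_a=r+1,\qquad m_{a+1}+\dots+m_n=r.
\]
Put $s=\sum_{i>a}im_i-\sum_{i\leq a}im_i$, and consider resolutions of the form
\begin{equation}\label{eq:betti}
 0\lra\bigoplus_{i>a}\cO(-s-i)^{m_i}\lra\bigoplus_{i\leq a}\cO(-s-i)^{m_i}\lra\cI_Z\lra0 .
\end{equation}
Let $\cM_{\mathbf m}\subset\Hilb_2(\bP^n)$ be the set of all smooth ACM subvarieties with the Hilbert function prescribed by \eqref{eq:betti}. By a theorem of Ellingsrud \cite{Ell75}, for $3\leq n\leq5$ it is a smooth irreducible open subscheme of the Hilbert scheme.

\begin{theorem}[See Theorem~\ref{thm:projective} for a precise version]\label{thm:intro}
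Let $3\leq n\leq5$ and $\mu=\min_i m_i$. The scanning map from $\cM_{\mathbf m}$ to the path component of $\Gamma(\Theta_2)$ containing its image is an isomorphism on integral homology in degrees $*<\frac{\mu}{3(n+1)^3}-3$.
\end{theorem}

For example, the theorem applies to the surfaces in $\bP^4$ defined by a $(4\mu+1)\times4\mu$ matrix with $\mu$ columns of forms of each of the degrees $1,2,3,4$.

\begin{remark}
The theorem concerns the open subscheme $\cM_{\mathbf m}$. We make no claim about its closure, or about other components with the same Hilbert polynomial. The slope of the range is surely not optimal.
\end{remark}

\subsection{Subvarieties of large dimension}
The bound $n\leq5$ is necessary, and not only for ACM subvarieties. Proving this does not require Hartshorne's conjecture on complete intersections.

\begin{theorem}[See Theorem~\ref{thm:failure}]\label{thm:intro-failure}
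Let $c\geq2$ and $n\geq2c+2$. On every connected component of $\Hilb_c(\bP^n)$, the scanning map to the corresponding component of $\Gamma(\Theta_c)$ fails to be surjective on $H_2(-;\bQ)$.
\end{theorem}

\begin{corollary}
Let $n\geq3$. There are open subschemes of $\Hilb_2(\bP^n)$ on which scanning is a homology isomorphism onto a component, in arbitrarily large ranges of degrees, if and only if $n\leq5$.
\end{corollary}

\subsection{Other ambient varieties}
Theorem~\ref{thm:intro} is a special case of our main result, Theorem~\ref{thm:main}, which holds for every $X$ of dimension $2\leq n\leq5$. It measures the defect of the scanning map by the topological $K$-theory of $X$. Here is another consequence, which applies for instance to smooth projective toric varieties.

\begin{theorem}[See Theorem~\ref{thm:divisors}]
Suppose that $3\leq n\leq5$, and that the ring $H^*(X;\bZ)$ is torsion free and generated by classes of divisors. Let $p$ be a prime. Then there are open subschemes of $\Hilb_2(X)$ on which scanning is a $\bZ_{(p)}$-homology isomorphism onto a component, in arbitrarily large ranges of degrees.
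\end{theorem}

In contrast with the case of hypersurfaces, some hypothesis on $X$ is needed (Remark~\ref{rem:hodge}).

\subsection{An \texorpdfstring{$h$}{h}-principle in large rank}
Let $F$ and $G$ be vector bundles on $X$ of ranks $r$ and $r+c-1$. Write $\Hom(F,G)^\ns$ for the space of maps whose degeneracy locus is smooth of codimension $c$. These are the maps whose first jet lies in a certain open subbundle $\Omega$ of the jet bundle.

\begin{theorem}[See Theorem~\ref{thm:hprinciple} for a precise version]\label{thm:intro-h}
Let $2\leq c\leq n\leq2c+1$. If $G$ is globally generated and $F^\vee$ is $1$-jet ample, the jet map $\Hom(F,G)^\ns\to\Gamma(\Omega)$ is an isomorphism on integral homology in degrees $*<\frac{r}{3(n+1)^3}-3$.
\end{theorem}

The $h$-principle of \cite{Aum25} concerns the same map, but requires that jets can be prescribed at many points at once. This is impossible in \eqref{eq:betti}, where the entries have degree at most $n$ and some are linear. Nor can we increase these degrees, because Theorem~\ref{thm:intro} uses that the line bundles in \eqref{eq:betti} form a basis of $K$-theory.

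Theorem~\ref{thm:intro-h} covers exactly the dimensions which Theorem~\ref{thm:intro-failure} does not exclude. However, we relate $\Omega$ to $\Theta_c$ only for $c=2$, and we do not settle Aumonier's question for $3\leq c<n\leq2c+1$.

\subsection{Outline}
Section~\ref{sec:prelim} defines scanning maps and non-singular jets. Section~\ref{sec:moduli} describes open subschemes of the Hilbert scheme as quotients of spaces of matrices. The main theorem is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}. We apply it in Section~\ref{sec:applications}, and prove Theorem~\ref{thm:intro-failure} in Section~\ref{sec:failure}.

\subsection{The proof strategy}
We compare two sequences
\begin{gather*}
 \Hom(F,G)^\ns\lra\cM(F,G)\lra B\cK,\\
 \Gamma(\Omega)\lra\Gamma(\Theta_2)\lra\Map(X,BSU).
\end{gather*}
Here $\cM(F,G)$ is an open subscheme of the Hilbert scheme, and $\cK$ is a compact group of automorphisms of $(F,G)$. The first is a fibre sequence by the Hilbert--Burch theorem. We show that the second is a fibre sequence in a range of degrees. The fibres are compared by Theorem~\ref{thm:intro-h}, and the bases by Bott periodicity.

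The plan of comparing two fibre sequences comes from \cite{Aum23}, where the base is the Picard variety. Large rank was used by Kirwan \cite{Kir94} and Sanders \cite{San95} to compare moduli of instantons with classifying spaces. For Theorem~\ref{thm:intro-h} we use Vassiliev's resolution of the discriminant \cite{Vas94}, with the truncation and approximation arguments of Mostovoy \cite{Mos06,Mos12}, as in \cite{Aum25}. The new ingredient is Proposition~\ref{prop:points}: for a large matrix, the conditions of being singular at several given points are homologically independent, even though the jets at those points are not linearly independent.

\section{Scanning maps, jets, and degeneracy loci}\label{sec:prelim}

Varieties carry the analytic topology, and $\Gamma$ denotes continuous sections. Homology has integral coefficients unless otherwise indicated. A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We write $\hq$ for homotopy quotients.

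\subsection{Scanning maps}
We regard $\Gr_c(TX)$ as the zero section of $\Theta_c$.

\begin{definition}\label{def:scanning}
Let $\cZ\subset B\times X$ be a family of smooth subvarieties $Z_b$ of codimension $c$. A \emph{scanning map} for it is a continuous map $\sigma\colon B\to\Gamma(\Theta_c)$ such that:
\begin{enumerate}[(i)]
\item $\sigma_b$ meets the zero section exactly along $Z_b$, and $\sigma_b(z)=T_zZ_b$ for $z\in Z_b$;
\item near $\cZ$ the sections $\sigma_b$ are differentiable, with derivatives continuous in $(b,x)$, and they induce the identity on the normal spaces $T_zX/T_zZ_b$.
\end{enumerate}
\end{definition}

The Pontryagin--Thom collapse provides a scanning map. Any two are homotopic. Indeed, by (ii) we can interpolate between them near $\cZ$ without creating new zeros, and the complement of the zero section in $\Theta_c$ is fibrewise contractible.

\subsection{Jets and degeneracy loci}
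Let $2\leq c\leq n$, and let $F,G$ be algebraic vector bundles on $X$ of ranks $r$ and $r+c-1$. Let $J$ be the first jet bundle of $F^\vee\otimes G$. In local trivialisations, a point of $J_x$ is a pair $(\varphi_0,\varphi_1)$ of a value $\varphi_0\colon F_x\to G_x$ and a derivative $\varphi_1\colon T_xX\to\Hom(F_x,G_x)$. The induced map
\[
 \delta\colon T_xX\lra\Hom(\ker\varphi_0,\coker\varphi_0),
\]
known as the intrinsic derivative, does not depend on the trivialisations.

\begin{definition}
A jet is \emph{non-singular} if $\varphi_0$ is injective, or if $\ker\varphi_0$ is a line and $\delta$ is surjective. We write $\Omega\subset J$ for the open set of non-singular jets. We write $\Hom(F,G)^\ns$ for the set of algebraic maps all of whose jets are non-singular.
\end{definition}

The \emph{degeneracy locus} $Z(\varphi)$ of $\varphi\colon F\to G$ is the subscheme defined by the maximal minors. It is smooth of codimension $c$ precisely when $\varphi\in\Hom(F,G)^\ns$.

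In $J_x$, the jets with a kernel of dimension at least two have codimension $2(c+1)$. The other singular jets have codimension $c+(n-c+1)$. Hence, for $n\leq2c+1$, the singular jets have codimension $n+1$.

\begin{definition}
A vector bundle is \emph{$1$-jet ample} if its global sections can take any first jet at any point, and any pair of values at any two distinct points. The pair $(F,G)$ is \emph{positive} if $G$ is globally generated and $F^\vee$ is $1$-jet ample.
\end{definition}

A sum of very ample line bundles is $1$-jet ample.

\section{The moduli of codimension two subvarieties}\label{sec:moduli}

In this section $c=2$. The results are essentially those of \cite{Ell75}, and we prove them in the form that we need.

\subsection{Matrices and the Hilbert scheme}
Put $L=\det G\otimes\det F^\vee$. For $\varphi\in\Hom(F,G)^\ns$, the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis95} says that the maximal minors give an exact sequence
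\begin{equation}\label{eq:HB}
 0\lra F\overset{\varphi}{\lra}G\lra\cI_{Z(\varphi)}\otimes L\lra0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
Suppose that $\Ext^1(F,F)$, $\Ext^1(G,G)$ and $\Ext^2(G,F)$ vanish. Then $\varphi\mapsto Z(\varphi)$ is a smooth morphism $\Hom(F,G)^\ns\to\Hilb_2(X)$.
\end{lemma}

\begin{proof}
The source is smooth, so it suffices to prove surjectivity on Zariski tangent spaces. Write $Z=Z(\varphi)$ and $\cI=\cI_Z$. The connecting map $\Hom(\cI,\cO_Z)\to\Ext^1(\cI,\cI)$ is injective, because $\Hom(\cI,\cI)=\Hom(\cI,\cO_X)=\bC$. Its composite with the tangent map is the Kodaira--Spencer map of the family of ideal sheaves. By \eqref{eq:HB}, this is up to sign
\[
 \Hom(F,G)\lra\Hom(F,\cI\otimes L)\lra\Ext^1(\cI\otimes L,\cI\otimes L).
\]
The first arrow is onto since $\Ext^1(F,F)=0$. The second is onto since $\Ext^1(G,\cI\otimes L)=0$, which follows from the other two assumptions. Hence the tangent map is onto.
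\end{proof}

\begin{definition}
The pair $(F,G)$ is \emph{rigid} if $\Ext^1(F,F)=\Ext^1(G,G)=0$ and $\Ext^i(G,F)=0$ for $i=0,1,2$. We then write $\cM(F,G)\subset\Hilb_2(X)$ for the image of $\Hom(F,G)^\ns$. It is a smooth open subscheme.
\end{definition}

Let $A\subset\Aut F\times\Aut G$ be the subgroup of pairs $(f,g)$ with $\det f=\det g$. As the ranks differ by one, $\Aut F\times\Aut G$ is the product of $A$ and the diagonal scalars $\bC^\times$.

\begin{proposition}\label{prop:principal}
If $(F,G)$ is rigid, then $\Hom(F,G)^\ns\to\cM(F,G)$ is a principal $A$-bundle.
\end{proposition}

\begin{proof}
The map is a surjective submersion, so we need only show that its fibres are free orbits. By rigidity, $\Hom(G,G)\to\Hom(G,\cI\otimes L)$ is bijective. Given two resolutions of $\cI\otimes L$ of the form \eqref{eq:HB}, every endomorphism of $\cI\otimes L$ therefore lifts uniquely to a map between them. Thus the two resolutions are isomorphic, and the only automorphisms of either are the scalars.
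\end{proof}

\subsection{Arithmetically Cohen--Macaulay subvarieties}
Let $X=\bP^n$ with $3\leq n\leq5$, and let $F\to G$ be the two bundles in \eqref{eq:betti}. The pair is rigid, since $\Hom(G,F)=0$ and line bundles on $\bP^n$ have no $H^1$ or $H^2$.

\begin{proposition}\label{prop:acm}
The set $\cM_{\mathbf m}$ is a smooth open subscheme of $\Hilb_2(\bP^n)$. The inclusion $\cM(F,G)\subset\cM_{\mathbf m}$ is $(2\mu+1)$-connected, where $\mu=\min_i m_i$.
\end{proposition}

\begin{proof}
Let $Z\in\cM_{\mathbf m}$. Its Hilbert function forces its minimal resolution to have the form $F\oplus C\to G\oplus C$, with $C$ a sum of line bundles. The matrix of this map has no zero row or column, and its non-zero entries have positive degree. So the lowest degree in the resolution occurs only among the generators, and the highest only among the relations. It follows that $C=\bigoplus_{0<i<n}\cO(-s-i)^{q_i}$.

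By Lemma~\ref{lem:smooth}, the space $\Hom(F\oplus C,G\oplus C)^\ns$ maps smoothly onto an open neighbourhood of $Z$, and this neighbourhood lies in $\cM_{\mathbf m}$. This proves the first claim. An element of that space has, for each $i$, a block of constants with sides $q_i$ and $q_i+m_i$. If all these blocks have rank $q_i$, the identity of $C$ splits off and the degeneracy locus lies in $\cM(F,G)$. The rank of the $i$th block drops in codimension at least $m_i+1$. Hence $\cM_{\mathbf m}\setminus\cM(F,G)$ has complex codimension at least $\mu+1$, which proves the second claim.
\end{proof}

\section{Statement of the main theorem}\label{sec:statement}

\subsection{A topological model}
We keep $c=2$ and write $\Theta=\Theta_2$. There are two ways to express the $K$-theory class of $\cO_Z$. Both give classes of rank zero with trivial determinant. As $BU\simeq BSU\times BU(1)$, such a class is the same as a homotopy class of maps to $BSU$.

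The first way uses the normal bundle. The Koszul complex $\Lambda^2N^\vee\to N^\vee\to\bC$ on the total space of $N=\gamma^\perp$ is exact off the zero section. It defines the $K$-theoretic Thom class $\lambda\colon\Theta\to BSU$, and hence a map
\[
 \lambda_*\colon\Gamma(\Theta)\lra\Map(X,BSU).
\]

The second way uses the resolution \eqref{eq:HB}. Write $F=\bigoplus F_i^{a_i}$ and $G=\bigoplus G_j^{b_j}$, where the $F_i$, and likewise the $G_j$, are indecomposable and pairwise non-isomorphic. The group $\Aut F\times\Aut G$ is an extension of $\prod GL_{a_i}\times\prod GL_{b_j}$ by a unipotent group, so it deformation retracts to
\[
 \widetilde\cK=\prod_iU(a_i)\times\prod_jU(b_j).
\]
Likewise $A$ retracts to $\cK=\widetilde\cK\cap A$. The Borel construction turns $F$ and $G$ into bundles $\mathbf F$ and $\mathbf G$ on $B\cK\times X$. The class $1-(\mathbf G-\mathbf F)\otimes L^\vee$ defines a map
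\[
 \beta\colon B\cK\lra\Map(X,BSU).
\]

\begin{definition}
We let $\cP(F,G)$ be the homotopy pullback of $\lambda_*$ and $\beta$.
\end{definition}

\subsection{The main theorem}
Put
\[
 d(r)=\Big\lfloor\frac{r}{3(n+1)^3}\Big\rfloor-2 .
\]

\begin{theorem}\label{thm:main}
Let $X$ be a connected smooth projective complex variety of dimension $2\leq n\leq5$. Let $(F,G)$ be a rigid positive pair of bundles of ranks $r$ and $r+1$. Then the scanning map $\cM(F,G)\to\Gamma(\Theta)$ lifts, up to homotopy, to a map
\[
 \cM(F,G)\lra\cP(F,G)
\]
which is an isomorphism on integral homology in degrees $*<d(r)$.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

We may assume that $d(r)\geq0$. The theorem follows from two statements. The first is proved in Sections~\ref{ss:gysin}--\ref{ss:homology}.

\begin{theorem}\label{thm:hprinciple}
Let $2\leq c\leq n\leq2c+1$, and let $(F,G)$ be a positive pair of ranks $r$ and $r+c-1$. The jet map $\Hom(F,G)^\ns\to\Gamma(\Omega)$ is an isomorphism on $H_j$ for $j<d(r)$, and is surjective on $H_{d(r)}$.
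\end{theorem}

The second is proved in Section~\ref{ss:homotopy}.

\begin{proposition}\label{prop:homotopy}
Let $c=2$. There is a $(2r-2n-1)$-connected map $\Gamma(\Omega)\hq\cK\to\cP(F,G)$ such that the composite
\[
 \Hom(F,G)^\ns\hq\cK\lra\Gamma(\Omega)\hq\cK\lra\cP(F,G)\lra\Gamma(\Theta)
\]
is a scanning map for the family of degeneracy loci.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:principal}, the map $\Hom(F,G)^\ns\hq\cK\to\cM(F,G)$ is a homotopy equivalence. The jet map is $\cK$-equivariant. By Theorem~\ref{thm:hprinciple} and the relative Serre spectral sequence over $B\cK$, it induces a homology isomorphism on homotopy quotients in degrees $*<d(r)$. Now apply Proposition~\ref{prop:homotopy}, noting that $2r-2n-1>d(r)$.
\end{proof}

\subsection{Gysin maps}\label{ss:gysin}
Let $f\colon V\to V'$ be a linear map of finite-dimensional complex vector spaces, and let $\cC$ be a bounded complex of sheaves on $V'$. The trace $Rf_!\bZ[2\dim V]\to\bZ[2\dim V']$ and the projection formula give a Gysin map
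\[
 R\Gamma_c(V,f^*\cC)[2\dim V]\lra R\Gamma_c(V',\cC)[2\dim V'].
\]
It is natural in $\cC$ and compatible with composition of linear maps. It is an isomorphism if $f$ is surjective.

\begin{definition}
The complex $\cC$ is \emph{$k$-stable} (for $f$) if the cone of this map has no cohomology in degrees greater than $-k$. A locally compact semialgebraic set $S$ with a continuous semialgebraic map $g\colon S\to V'$ is $k$-stable if $Rg_!\bZ$ is.
\end{definition}

If $O\subset V'$ is open, Poincar\'e duality identifies the Gysin map in degree $-j$ with $H_j(f^{-1}O)\to H_j(O)$. So if $O$ is $k$-stable, this map is bijective for $j<k-1$ and surjective for $j=k-1$. We shall use three formal properties.
\begin{enumerate}[(S1)]
\item If $\dim_{\mathbb R}S\leq2\dim V'-k$ and $\dim_{\mathbb R}(V\times_{V'}S)\leq2\dim V-k$, then $S$ is $k$-stable. A linear subspace transverse to $f$ is $k$-stable for all $k$.
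\item Let $\cC'\to\cC\to\cC''$ be an exact triangle. If $\cC'$ and $\cC''$ are $k$-stable, so is $\cC$. If $\cC$ is $k$-stable and $\cC''$ is $(k+1)$-stable, then $\cC'$ is $k$-stable. This applies to the triangle formed by an open subset of $S$, the set $S$, and the closed complement.
\item If $S$ maps to a locally compact semialgebraic set $B$ of real dimension $e$, and all fibres are $k$-stable, then $S$ is $(k-e)$-stable.
\end{enumerate}
The first two are immediate. For (S3), proper base change shows that the cone for $S$ is $R\Gamma_c(B,-)$ of a complex whose stalks are the cones for the fibres. The claim follows since $H^i_c(B,-)=0$ for $i>e$.

\subsection{Singularities at finitely many points}\label{ss:points}
This subsection is linear algebra, and all dimensions in it are complex. We assume that $2\leq c\leq n\leq2c+1$. It is convenient to work with the transposed maps $G^\vee\to F^\vee$.

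Let $U$, $E$ and $T$ be vector spaces of dimensions $r+c-1$, $r$ and $n$. A jet is now a linear map $U\oplus(U\otimes T)\to E$. Fix $p\geq1$ and put
\[
 \bJ=\Hom\big(U\oplus(U\otimes T),E\big)^p=\Hom\big(U,(E\oplus\Hom(T,E))^p\big).
\]
Let $W\subset(E\oplus\Hom(T,E))^p$ be a subspace, and denote the components of $w\in W$ by $w(i)$ and $dw(i)$. We assume that, for all $i\neq j$, the maps
\begin{equation}\label{eq:W}
 w\mapsto(w(i),dw(i))\quad\text{and}\quad w\mapsto(w(i),w(j))\quad\text{are surjective,}
\end{equation}
where only the first condition is required if $p=1$. Let $V\subset\bJ$ be any subspace containing $\Hom(U,W)$. Stability will refer to the inclusion $V\subset\bJ$. Let $\Sigma^p\subset\bJ$ be the set of $p$-tuples of singular jets, and put $\rho_0=\lfloor r/(3(n+1)^2)\rfloor$.

\begin{proposition}\label{prop:points}
Suppose that $p\leq\rho_0$. Then $\Sigma^p\cap V$ has codimension at least $(n+1)p$ in $V$, and $\Sigma^p$ is $(\rho_0+(n+1)p)$-stable.
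\end{proposition}

We shall stratify jets by their kernels. For a subspace $M\subset U\oplus(U\otimes T)$, put
\[
 K(M)=M\cap U,\qquad N(M)=U\oplus(K(M)\otimes T).
\]
Call $M$ a \emph{kernel datum} if $M\subset N(M)$. A jet $\varphi$ has the kernel datum
\[
 M(\varphi)=\ker\varphi\cap\big(U\oplus(K\otimes T)\big),\qquad\text{where }K=\ker\varphi\cap U.
\]
This determines whether $\varphi$ is singular. Indeed, $\varphi$ is singular exactly when $\dim K>c$, or when $\dim K=c$ and the image of $M(\varphi)$ in $K\otimes T$ contains $u\otimes T$ for some $u\neq0$.

For a kernel datum $M$, we have $M\subset M(\varphi)$ if and only if $\varphi(M)=0$. Equality holds if and only if, in addition, $\varphi$ is injective on $N(M)/M$. We therefore call $M$ \emph{realisable} if $\dim N(M)/M\leq r$. In that case $K(M)\neq0$ because $\dim U>r$, and so
\begin{equation}\label{eq:lower}
 \dim M\geq\dim N(M)-r\geq n+1 .
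\end{equation}

Let $b=(M_1,\dots,M_p)$ be a tuple of kernel data, and put $|b|=\sum\dim M_i$. We write
\[
 \bJ_b=\{\varphi\in\bJ\mid\varphi_i(M_i)=0\text{ for all }i\},\qquad V_b=V\cap\bJ_b .
\]
The subspace $\bJ_b$ has codimension $r|b|$. For $\varphi\in\bJ$ put $M(\varphi)=(M(\varphi_i))_i$, and let $\bJ_b^\circ$ be the set where $M(\varphi)=b$. It is open in $\bJ_b$, and it is non-empty exactly when $b$ is realisable, meaning that each $M_i$ is.

\begin{definition}
The tuple $b$ is \emph{independent} if the sum of the projections $\bigoplus_iM_i\to U$ is injective.
\end{definition}

\begin{lemma}\label{lem:transverse}
Let $b$ be independent.
\begin{enumerate}[(i)]
\item For $\nu\in N(M_i)\setminus M_i$, the map $V_b\to E$, $\varphi\mapsto\varphi_i(\nu)$, is surjective.
\item The subspace $V$ is transverse to $\bJ_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (i) by building $b$ one vector at a time, starting with bases of the spaces $K_j=K(M_j)$.

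To prove (i) we only use elements $\psi\in\Hom(U,W)$. Let $U_j\supset K_j$ be the projection of $M_j$ to $U$, so that the sum of the $U_j$ is direct. Let $W_j\subset W$ be the subspace where $w(j)=0$.

We first note that any map $\psi\colon K_j\to W_j$ extends to an element of $V_b$ which vanishes on $U_k$ for all $k\neq j$. To see this, choose a basis $(u_l,\tau_l)$ of a complement of $K_j$ in $M_j$, where $u_l\in U$ and $\tau_l\in K_j\otimes T$. The $u_l$ are independent modulo $K_j$. So we may choose $\psi(u_l)\in W$ with $\psi(u_l)(j)=-\psi_j(\tau_l)$, and extend by zero.

Now write $\nu=(v,\tau)$. If $v\notin\bigoplus U_j$, take $\psi$ to be zero on $\bigoplus U_j$, with $\psi(v)(i)$ arbitrary. Otherwise, after subtracting an element of $M_i$ from $\nu$, we may assume that $v=\sum_{j\neq i}v_j$ with $v_j\in U_j$. There are two cases.

Suppose that $v=0$. Then $\tau\neq0$. By \eqref{eq:W}, the map $W_i\to\Hom(T,E)$, $w\mapsto dw(i)$, is onto. So there is a map $\psi\colon K_i\to W_i$ with any prescribed value $\psi_i(\tau)$, and we extend it as above.

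Suppose that $v_j\neq0$ for some $j\neq i$, and let $w\in W_j$. Then there is a $\psi\in V_b$ which vanishes on $U_k$ for $k\neq j$ and has $\psi(v_j)=w$. If $v_j\in K_j$, this follows from the extension property. If $v_j\notin K_j$, we use a map $U_j/K_j\to W_j$. In both cases $\psi_i(\nu)=w(i)$, and this is an arbitrary element of $E$ by \eqref{eq:W}.
\end{proof}

The next lemma is where the size of $r$ enters.

\begin{lemma}\label{lem:dependent}
Let $b$ be independent. The set of $\varphi\in V_b$ for which $M(\varphi)$ is not independent has codimension at least
\[
 r-(n+1)|b|-2(n+1)^2p
\]
in $V_b$.
\end{lemma}

\begin{proof}
For such a $\varphi$, choose elements $y_i\in M(\varphi_i)$, not all zero, whose projections to $U$ sum to zero. Using a basis $\xi_1,\dots,\xi_n$ of $T$, write
\[
 y_i=\Big(u_i,\ \sum_lu_{il}\otimes\xi_l\Big),\qquad u_{il}\in\ker\varphi_i\cap U .
\]
For each $i$, adjoin to $M_i$ the vectors $u_{i1},\dots,u_{in}$ and then $y_i$, one at a time, skipping those that are already present. Each step adjoins a vector of $N(M_i)\setminus M_i$ to the current $M_i$. The final tuple is not independent, and we stop at the first tuple which is not. This gives a chain
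\[
 b=b_0\subset b_1\subset\dots\subset b_t,\qquad t\leq(n+1)p,
\]
with $b_{t-1}$ independent, $b_t$ not independent, and $\varphi\in V_{b_t}$. By Lemma~\ref{lem:transverse}(i), applied at each step, $V_{b_t}$ has codimension $rt$ in $V_b$.

We now count the parameters of such chains, for fixed discrete data. At each of the first $t-1$ steps, the projection of the new vector to $U$ is non-zero, and up to scale it depends on $r+c-2\leq r+n$ parameters. At the last step, it lies in the span of the projections of $b_{t-1}$, so it depends on at most $|b_{t-1}|$ parameters. For each $i$, at most one new vector has a component in $K(M_i)\otimes T$. These components contribute at most $n|b_{t-1}|$ parameters in total. The union of the $V_{b_t}$ therefore has codimension at least
\[
 rt-(t-1)(r+n)-(n+1)|b_{t-1}|=r-n(t-1)-(n+1)(|b|+t-1).
\]
Since $t\leq(n+1)p$, the lemma follows.
\end{proof}

For a tuple $b$, put
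\[
 \rho(b)=\Big\lfloor\frac r{3(n+1)^2}-\frac{|b|}{n+1}\Big\rfloor .
\]
The \emph{type} of $b$ is the list of the numbers $\dim K(M_i)$ and $\dim M_i$. Consider the subsets of $\bJ$ on which $M(\varphi)$ has a given type. By semicontinuity they can be ordered so that every initial union is closed. On each of them $M(\varphi)$ varies algebraically, and independence is an open condition.

Let $S\subset\bJ$ be a locally closed subvariety of codimension $\kappa$ which is a union of sets $\bJ^\circ_{b'}$, with $b'$ independent, realisable and of a fixed type. The tuples $b'$ that occur form a set of dimension $r|b'|-\kappa$. Lemma~\ref{lem:transverse}(ii) and (S3) then give:
\begin{itemize}
\item[$(*)$] The set $S\cap V$ has codimension at least $\kappa$ in $V$. If each of these $\bJ^\circ_{b'}$ is $(2r|b'|+\rho(b'))$-stable, then $S$ is $(2\kappa+\rho(b'))$-stable.
\end{itemize}

\begin{lemma}\label{lem:induction}
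If $b$ is independent and realisable, then $\bJ_b^\circ$ is $(2r|b|+\rho(b))$-stable.
\end{lemma}

\begin{proof}
If $\rho(b)\leq0$, this follows from Lemma~\ref{lem:transverse}(ii) and (S1). We argue by descending induction on $|b|$, and assume that $\rho(b)\geq1$. The subspace $\bJ_b$ is transverse to $V$. By (S1) and (S2), it is enough to show that $\bJ_b\setminus\bJ_b^\circ$ is $(2r|b|+\rho(b)+1)$-stable. We cut this set into pieces according to the type of $M(\varphi)$ and to whether $M(\varphi)$ is independent. By (S2), we may treat each piece separately.

We have $|b|\geq(n+1)p$ by \eqref{eq:lower}. So Lemma~\ref{lem:dependent}, applied to both $V$ and $\bJ$, shows that the dependent pieces have codimension at least
\[
 r-3(n+1)|b|\geq3(n+1)^2\rho(b)\geq\rho(b)+1
\]
in $V_b$ and in $\bJ_b$. By (S1), they are as stable as required.

Let $S$ be an independent piece, with tuples $b'\supsetneq b$, and let $\kappa\geq1$ be its codimension in $\bJ_b$. We claim that
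\begin{equation}\label{eq:jump}
 |b'|-|b|\leq(n+1)\kappa .
\end{equation}
For $\varphi\in\bJ_b$, let $e_i$ be the dimension of the kernel of $\varphi_i\colon N(M_i)/M_i\to E$. Then $\ker\varphi_i\cap U$ exceeds $K(M_i)$ by at most $e_i$ dimensions. Hence $M(\varphi_i)\cap N(M_i)$ has codimension at most $ne_i$ in $M(\varphi_i)$, and
\[
 \dim M(\varphi_i)-\dim M_i\leq(n+1)e_i .
\]
On the other hand, $\bJ_b$ surjects onto $\bigoplus_i\Hom(N(M_i)/M_i,E)$, and $\dim N(M_i)/M_i\leq\dim E$. So the locus where $\sum e_i\geq e$ has codimension at least $e$ in $\bJ_b$. This proves \eqref{eq:jump}.

It follows that $\rho(b')\geq\rho(b)-\kappa$. The codimension of $S$ in $\bJ$ is $r|b|+\kappa$. By induction and $(*)$, the piece $S$ is $(2r|b|+\rho(b)+\kappa)$-stable. This suffices because $\kappa\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
The set $\Sigma^p$ is a union of sets $\bJ_{b'}^\circ$, and we cut it into pieces in the same way. By Lemma~\ref{lem:dependent} with $b=0$, the dependent pieces have codimension at least
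\[
 r-2(n+1)^2p\geq(n+1)^2\rho_0\geq\rho_0+(n+1)p
\]
in both $V$ and $\bJ$. So they satisfy both claims.

Let $S$ be an independent piece, with tuples $b'=(M_i')$, of codimension $\kappa$ in $\bJ$. Singular jets have codimension $n+1$, so $\kappa\geq(n+1)p$. Write $\dim K(M'_i)=a_i+c-1$, where $a_i\geq1$ is the corank of $\varphi_i|_U$. Then
\[
 |b'|\leq(n+1)\sum_i(a_i+c-1)\leq(n+1)\sum_ia_i(a_i+c-1)\leq(n+1)\kappa,
\]
and hence $\rho(b')\geq\rho_0-\kappa$. By Lemma~\ref{lem:induction} and $(*)$, the piece $S$ is $(\rho_0+\kappa)$-stable and meets $V$ in codimension at least $\kappa$.
\end{proof}

\subsection{The homology isomorphism}\label{ss:homology}

\begin{proof}[Proof of Theorem~\ref{thm:hprinciple}]
Put $P=d(r)+2=\lfloor\rho_0/(n+1)\rfloor$. As $P\geq1$, we have $P+1\leq\rho_0$. We regard $V=\Hom(F,G)$ as a space of sections of $J$ by taking jets.

\smallskip
\emph{Reduction to finite dimensions.}
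Let $V'\supset V$ run over the finite-dimensional complex vector spaces of continuous semialgebraic sections of $J$. Their union is dense in the Banach space $\Gamma(J)$ by the Stone--Weierstrass theorem, and $\Gamma(\Omega)$ is open in $\Gamma(J)$. A map from a finite simplicial complex to $\Gamma(\Omega)$ can be approximated by a piecewise linear one with vertices in that union, and so can a homotopy. Hence $H_*(\Gamma(\Omega))$ is the colimit of the groups $H_*(V'\cap\Gamma(\Omega))$.

Fix such a $V'$. From now on, stability refers to $V\subset V'$. For $v\in V'$, let $\mathrm{Sing}(v)\subset X$ be the set of points where $v$ is a singular jet. Let $D\subset V'$ be the closed set where $\mathrm{Sing}(v)\neq\emptyset$. It suffices to show that $V'\setminus D$ is $(P-1)$-stable. By (S2), this holds if $D$ is $P$-stable.

\smallskip
\emph{Prescribed singular points.}
Let $x_1,\dots,x_p$ be distinct points, with $p\leq P+1$. Since $G$ is globally generated, there is a map $\tau\colon G^\vee\to U\otimes\cO_X$ which is an isomorphism at every $x_i$. We use it to trivialise $G^\vee$ near these points, and choose any local trivialisations of $F^\vee$ and $TX$. After transposing, this identifies $\bigoplus J_{x_i}$ with $\bJ$.

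Let $W$ be the space of jets at the $x_i$ of global sections of $F^\vee$. It satisfies \eqref{eq:W} by $1$-jet ampleness. The maps $G^\vee\to F^\vee$ which factor through $\tau$ show that the images of $V$ and $V'$ in $\bJ$ contain $\Hom(U,W)$. So Proposition~\ref{prop:points} applies to both images. It follows that the set
\[
 D(x_1,\dots,x_p)=\{v\in V'\mid x_1,\dots,x_p\in\mathrm{Sing}(v)\}
\]
has complex codimension at least $(n+1)p$ in $V'$, and so does its intersection with $V$ in $V$. Moreover $\Sigma^p$ is $(\rho_0+(n+1)p)$-stable for both $V\to\bJ$ and $V'\to\bJ$. By the exact triangle relating the cones of two Gysin maps and of their composite, $D(x_1,\dots,x_p)$ is $(\rho_0+(n+1)p-1)$-stable.

\smallskip
\emph{The truncated resolution.}
Embed $X$ semialgebraically in a real vector space so that any $2P$ points are affinely independent. For $p\leq P$, let $B_p$ be the compact set of convex combinations of at most $p$ points of $X$. Every $y\in B_P$ has a well-defined support in $X$. Let
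\[
 R=\{(v,y)\in V'\times B_P\mid\operatorname{supp}y\subset\mathrm{Sing}(v)\}.
\]
This set is closed and semialgebraic, and the projection $\pi\colon R\to D$ is proper and surjective.

The set $B_p\setminus B_{p-1}$ has real dimension $2np+p-1$, and the fibres of $R$ over it are the sets $D(x_1,\dots,x_p)$. By (S3), the part of $R$ over it is $(\rho_0-np)$-stable. Since $\rho_0-nP\geq P$, property (S2) shows that $R$ is $P$-stable.

\smallskip
\emph{The error made by truncating.}
Let $\cC$ be the cone of $\bZ_D\to R\pi_*\bZ$. Its stalk at $v\in D$ computes the reduced cohomology of $\pi^{-1}(v)$. This fibre is a simplex if $\mathrm{Sing}(v)$ has at most $P$ points. Let $D'\subset D$ be the set where it has more.

Every point of $\pi^{-1}(D')$ is obtained from $P+1$ distinct points $x_0,\dots,x_P$, an element of $D(x_0,\dots,x_P)$, and a convex combination of $x_1,\dots,x_P$. Therefore
\begin{align*}
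 \dim_{\mathbb R}\pi^{-1}(D')&\leq2n(P+1)+2\dim V'-2(n+1)(P+1)+P-1\\
 &=2\dim V'-P-3 .
\end{align*}
The $q$th cohomology sheaf of $\cC$ has non-zero stalks only at points of $D'$ whose fibre has dimension at least $q$. Its support therefore has real dimension at most $2\dim V'-P-3-q$. Hence $H^i_c(V',\cC)=0$ for $i>2\dim V'-P-3$. The same argument applies to the restriction of $\cC$ to $V$. Thus $\cC$ is $(P+3)$-stable, and $D$ is $P$-stable by (S2).
\end{proof}

\subsection{The homotopy type of the space of non-singular jets}\label{ss:homotopy}
We return to $c=2$. Choose a Hermitian metric on $TX$, and $\cK$-invariant Hermitian metrics on $F$ and $G$. The Chern connections identify $J$, $\cK$-equivariantly, with the bundle of pairs $(\varphi_0,\varphi_1)$.

We first work in the fibres over a point $x$, which we drop from the notation. Let $\Omega_1\subset\Omega$ be the closed submanifold where $\ell=\ker\varphi_0$ is a line, and let $Q$ be the plane orthogonal to the image of $\varphi_0$. The normal space of $\Omega_1$ is $\Hom(\ell,Q)$. The intrinsic derivative identifies it with $T/\ker\delta$. So the normal bundle is the pullback of $\gamma^\perp$ along
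\[
 \Omega_1\lra\Gr_2(T),\qquad(\varphi_0,\varphi_1)\longmapsto\ker\delta .
\]
For a small invariant radius function, the map $\nu\mapsto(\varphi_0+\nu,\varphi_1)$ embeds the normal disc bundle as a closed tubular neighbourhood. Collapsing its complement, by a rescaling which is the identity near the zero section, gives a map
\[
 \theta\colon\Omega\lra\Theta .
\]
It is $U(T)$-equivariant and $U(F)\times U(G)$-invariant. It therefore globalises to a map of bundles over $X$.

\begin{lemma}\label{lem:fibre}
In each fibre, the induced map $\Omega\hq SU(F)\to\Theta$ is $(2r-1)$-connected.
\end{lemma}

\begin{proof}
The space $\Omega$ is the homotopy pushout of $\Omega\setminus\Omega_1$ and $\Omega_1$ along the normal sphere bundle. Likewise, $\Theta$ is the homotopy pushout of a contractible space and $\Gr_2(T)$ along the sphere bundle of $\gamma^\perp$. The map $\theta$ respects these decompositions, and the first sphere bundle is pulled back from the second. So it suffices to consider the two ends.

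The space $\Omega\setminus\Omega_1$ retracts to the space of isometric embeddings $F\to G$. Its homotopy quotient by $SU(F)$ is $U(r+1)/(SU(r)\times U(1))=S^{2r+1}$.

The map $\Omega_1\to\Gr_2(T)$ is a fibre bundle, by $U(T)$-equivariance. Consider its fibre over a two-dimensional quotient $N$ of $T$. Up to contractible choices, a point of this fibre is a line $\ell\subset F$ together with an isometry $\ell^\perp\oplus(\ell\otimes N)\to G$. The group $SU(F)$ is transitive on lines. The stabiliser of $\ell$ is $U(r-1)$, acting on $\ell$ by $\det^{-1}$. The homotopy quotient of the fibre is thus $U(r+1)/U(r-1)$, for the embedding
\[
 g\longmapsto g\oplus\det(g)^{-1}\oplus\det(g)^{-1}.
\]
This embedding has determinant $\det(g)^{-1}$, so it is bijective on $\pi_1$. On $SU(r-1)$ it is the standard inclusion. Hence the quotient is $(2r-2)$-connected, and $\Omega_1\hq SU(F)\to\Gr_2(T)$ is $(2r-1)$-connected.
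\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homotopy}]
Let $\cH\to X$ be the bundle of groups with fibres
\[
 \cH_x=\{(f,g)\in U(F_x)\times U(G_x)\mid\det f=\det g\}.
\]
Let $B\cH\to X$ be its fibrewise classifying space, and let $Y=\Omega\hq\cH$ be the fibrewise homotopy quotient. On $B\cH$ there are tautological bundles $F'$ and $G'$, and $\det G'\otimes\det F'^\vee$ is the pullback of $L$. Consider the square of spaces over $X$
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=9em]
 Y\arrow[r,"\theta"]\arrow[d]&\Theta\arrow[d,"\lambda"]\\
 B\cH\arrow[r,"1-(G'-F')\otimes L^\vee"]&X\times BSU .
\end{tikzcd}
\end{equation}

We claim that it commutes up to homotopy. On $Y$, the map $\varphi_0$ and its maximal minors form a complex
\[
 F'\otimes L^\vee\lra G'\otimes L^\vee\lra\bC
\]
which is exact away from $\Omega_1\hq\cH$. On the tubular neighbourhood, $\varphi_0+\nu$ is the direct sum of an isomorphism $\ell^\perp\to Q^\perp$ and of $\nu\colon\ell\to Q$. The isomorphism identifies $L$ with $\det Q\otimes\ell^\vee$. Writing $N=\Hom(\ell,Q)$, we get $Q\otimes L^\vee=N^\vee$ and $\ell\otimes L^\vee=\Lambda^2N^\vee$. Up to an acyclic summand, the complex is then the Koszul complex of $\nu\in N$. By excision its class is $\theta^*\lambda$, as claimed.

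Next, $G'$ defines a map $B\cH\to BU(r+1)$. Together with the rows of \eqref{eq:square}, it gives maps
\[
 Y\lra\Theta\times BU(r+1),\qquad B\cH\lra X\times BSU\times BU(r+1).
\]
On homotopy fibres over $X\times BU(r+1)$, these are the map of Lemma~\ref{lem:fibre} and the standard map $BSU(r)\to BSU$. So they are $(2r-1)$-connected and $(2r+1)$-connected respectively. Hence the map from $Y$ to the homotopy pullback in \eqref{eq:square} is $(2r-1)$-connected. Since $X$ has real dimension $2n$, the induced map
\[
 \Gamma(Y)\lra\Gamma(\Theta)\times^h_{\Map(X,BSU)}\Gamma(B\cH)
\]
is $(2r-2n-1)$-connected.

Finally, the action of $\cK$ is a homomorphism $X\times\cK\to\cH$. It gives a map $B\cK\to\Gamma(B\cH)$ which lifts $\beta$. The pullback of the fibration $\Gamma(Y)\to\Gamma(B\cH)$ along this map is $\Gamma(\Omega)\hq\cK$. Pulling back, we obtain a $(2r-2n-1)$-connected map $\Gamma(\Omega)\hq\cK\to\cP(F,G)$.

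The composite in the statement sends $\varphi$ to the section $\theta\circ j^1\varphi$. At a point of $Z(\varphi)$, the tangent space of $Z(\varphi)$ is $\ker\delta$, and the derivative of $j^1\varphi$ normal to $\Omega_1$ is $\delta$. So the conditions of Definition~\ref{def:scanning} hold.
\end{proof}

\section{Projective spaces and other ambient varieties}\label{sec:applications}

We now find pairs $(F,G)$ for which $\beta$ is highly connected. Write $KU^*(X)$ for topological $K$-theory, and let $\Bbbk$ be $\bZ$ or $\bZ_{(p)}$.

\begin{proposition}\label{prop:basis}
In the situation of Theorem~\ref{thm:main}, suppose that $KU^1(X)=0$, and that the classes of the $F_i$ and $G_j$ form a basis of $KU^0(X)\otimes\Bbbk$. Let $\mu$ be the least of the multiplicities $a_i,b_j$. Then the scanning map from $\cM(F,G)$ to its component of $\Gamma(\Theta)$ is an isomorphism on $\Bbbk$-homology in degrees $*<\min(d(r),2\mu+1)$.
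\end{proposition}

\begin{proof}
The formula for $\beta$ also defines a map $B\widetilde\cK\to\Map(X,BU)$. By Bott periodicity, the homotopy groups of the target are $KU^0(X)$ in positive even degrees and zero in odd degrees. In degrees $1,\dots,2\mu$, each factor $BU(a_i)$ or $BU(b_j)$ of the source has homotopy groups $\bZ$ in even degrees and zero in odd degrees. The generators are sent to $\pm[F_i\otimes L^\vee]$ and $\pm[G_j\otimes L^\vee]$. So, after tensoring with $\Bbbk$, the map to its component is $(2\mu+1)$-connected.

We have $H^1(X;\bZ)=0$, so each component of $\Map(X,BU(1))$ is equivalent to $BU(1)$. Taking homotopy fibres of the determinant maps to $BU(1)$, we obtain the same connectivity for $\beta$. Its source and its target component are simply connected. Its homotopy fibre is therefore connected and nilpotent, with no reduced $\Bbbk$-homology in degrees $\leq2\mu$.

This is also the homotopy fibre of $\cP(F,G)\to\Gamma(\Theta)$ over each component in the image. The result follows from the Serre spectral sequence and Theorem~\ref{thm:main}.
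\end{proof}

\begin{theorem}\label{thm:projective}
Let $3\leq n\leq5$, and let $\mathbf m$, $r$ and $\mu$ be as in the introduction. The scanning map from $\cM_{\mathbf m}$ to its component of $\Gamma(\Theta_2)$ is an isomorphism on integral homology in degrees $*<\min(d(r),2\mu+1)$.
\end{theorem}

\begin{proof}
Tensor the two bundles in \eqref{eq:betti} with $\cO(s+a)$. This does not change $\cM(F,G)$, and it makes the pair positive. The summands are $n+1$ consecutive powers of $\cO(1)$, so they form a basis of $KU^0(\bP^n)$. Now apply Propositions~\ref{prop:basis} and~\ref{prop:acm}.
\end{proof}

Since $r\geq\mu$, this implies Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:divisors}
Suppose that $3\leq n\leq5$, and that the ring $H^*(X;\bZ)$ is torsion free and generated by first Chern classes of algebraic line bundles. Let $p$ be a prime and $k\geq0$. Then there is a smooth irreducible open subscheme of $\Hilb_2(X)$ whose scanning map to a component of $\Gamma(\Theta_2)$ is an isomorphism on $\bZ_{(p)}$-homology in degrees $*\leq k$.
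\end{theorem}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence shows that $KU^1(X)=0$, and that $KU^0(X)$ is free and spanned by algebraic line bundles. Choose line bundles $M_0,\dots,M_t$ which form a basis modulo $p$. After tensoring them all with $M_0^\vee$, we may assume that $M_0=\cO_X$.

Let $H$ be an ample line bundle, let $q$ be a large power of $p$, and put $L_i=M_i\otimes H^{iq}$. As $[H]-1$ is nilpotent, $[H]^q\equiv1$ modulo $p$. So the $L_i$, and hence their duals, form a basis of $KU^0(X)\otimes\bZ_{(p)}$.

For $i<j$, the bundle $L_j\otimes L_i^\vee$ is very ample and has no higher cohomology, by Serre vanishing. By Serre vanishing and duality, its dual has no cohomology in degrees $0,1,2$. Also $H^1(X,\cO_X)=0$. Therefore, for every $\mu$, the pair
\[
 F=\bigoplus_{i=1}^t(L_i^\vee)^{\mu},\qquad G=\cO_X^{t\mu+1}
\]
is rigid and positive. Apply Proposition~\ref{prop:basis} with $\mu$ large.
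\end{proof}

\begin{remark}\label{rem:hodge}
No such statement holds if $3\leq n\leq5$ and $H^{3,0}(X)\neq0$. The fibres of $\Omega$ are $2n$-connected. So the square \eqref{eq:square}, for large $r$, shows that $\lambda$ is $(2n+1)$-connected on each fibre of $\Theta$. Hence $\lambda_*$ is surjective on fundamental groups. As $\lambda^*c_2$ is the Thom class up to sign, slant product with the Thom class maps $H_1(-;\bQ)$ of each component of $\Gamma(\Theta)$ onto $H^3(X;\bQ)$. For an algebraic family over $B$, the composite $H_1(B;\bQ)\to H^3(X;\bQ)(2)$ is a morphism of mixed Hodge structures. Its image lies in $H^{2,1}\oplus H^{1,2}$, so scanning is not surjective on $H_1(-;\bQ)$.
\end{remark}

\section{Characteristic classes and subvarieties of large dimension}\label{sec:failure}

In this section $X=\bP^n$, with hyperplane class $h$, and $k=n-c$. We use the following theorem of Barth \cite{Bar70}: if $Z\subset\bP^n$ is smooth of pure dimension $k$, then $H^i(\bP^n;\bQ)\to H^i(Z;\bQ)$ is bijective for $i\leq2k-n$.

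\begin{theorem}\label{thm:failure}
Let $c\geq2$ and $n\geq2c+2$. Let $B$ be a connected component of $\Hilb_c(\bP^n)$, and let $\Gamma_0\subset\Gamma(\Theta_c)$ be the path component containing $\sigma(B)$. Then $\sigma^*\colon H^2(\Gamma_0;\bQ)\to H^2(B;\bQ)$ is not injective.
\end{theorem}

Let $MU(c)$ be the Thom space of the universal bundle $\gamma_c$ over $BU(c)$, with Thom class $u$. The bundle $\gamma^\perp$ gives a map $\iota\colon\Theta_c\to X\times MU(c)$ over $X$. Composing with evaluation, we get $\mathrm{ev}\colon\Gamma_0\times X\to X\times MU(c)$.

Choose $Z\in B$, with normal bundle $N_Z$. As $2k-n\geq2$, Barth's theorem gives $c_1(N_Z)=eh$ for some $e\in\bQ$. Define
\[
 \kappa=\int_Xh\cdot\mathrm{ev}^*\big(u\,(c_1(\gamma_c)-eh)^k\big)\in H^2(\Gamma_0;\bQ).
\]
The theorem follows from the next two lemmas.

\begin{lemma}
We have $\sigma^*\kappa=0$.
\end{lemma}

\begin{proof}
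Let $\pi\colon\cZ\to B$ be the universal family, and let $N$ be its normal bundle. Then $\sigma^*\kappa=\pi_!\big(h\,(c_1(N)-eh)^k\big)$. By Barth's theorem, the fibres are connected and have $H^1(Z;\bQ)=0$. The class $c_1(N)-eh$ vanishes on them, so by the Serre spectral sequence it equals $\pi^*t$ for some $t\in H^2(B;\bQ)$. Hence $\sigma^*\kappa=t^k\,\pi_!(h)$, and $\pi_!(h)=0$ because $k\geq2$.
\end{proof}

\begin{lemma}
The class $\kappa$ is non-zero on some map $S^2\to\Gamma_0$.
\end{lemma}

\begin{proof}
Fix a section in $\Gamma_0$, and let $f\colon X\to MU(c)$ be the map it induces. We shall extend $f$ to $S^2\times X$, and then lift the extension along $\iota$.

We first identify the obstruction to lifting. The homotopy fibre of $\Gr_c(\bC^n)\to BU(c)$ is the Stiefel manifold $U(n)/U(k)$. It is $2k$-connected, with $\pi_{2k+1}=\bZ$. By the Thom isomorphism and the relative Hurewicz theorem, the homotopy fibre of $\iota$ is $2n$-connected, with $\pi_{2n+1}=\bZ$. So there is a single obstruction to lifting a map on $S^2\times X$ relative to $*\times X$, and it lies in
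\[
 H^{2n+2}(S^2\times X,*\times X)=H^{2n+2}(S^2\times X)=\bZ .
\]
It is the pullback of a generator of the kernel of $\iota^*$ on $H^{2n+2}$. The non-zero class
\[
 o=u\cdot c_{k+1}(TX-\gamma_c)
\]
lies in this kernel, because $TX-\gamma^\perp$ is a bundle of rank $k$ on $\Gr_c(TX)$. A lift therefore exists as soon as $o$ pulls back to zero rationally.

Let $(\Lambda V,d)$ be the minimal Sullivan model of $MU(c)$; see \cite{FHT01}. Its generators have degree at least $2c\geq4$. Model $f$ by a map $f^*\colon\Lambda V\to\bQ[h]/(h^{n+1})$. Choose any linear maps
\[
 V^{2n}\to\bQ h^{n-1},\qquad V^{2n+2}\to\bQ h^n,
\]
and extend them to an $f^*$-derivation $\eta$ of degree $-2$ which vanishes on all other generators. A decomposable element of degree at most $2n+2$ involves only generators of degree at most $2n-2$, so $\eta$ kills it. Elements of degree greater than $2n+2$ are killed for degree reasons. In particular $\eta d=0$.

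Thus $f^*+\epsilon\eta$, where $\epsilon$ generates $H^2(S^2)$, models a map $S^2\times X\to MU(c)_\bQ$ extending $f$. Rationalising the target rationalises each component of the mapping space \cite[Theorem~II.3.11]{HMR75}. So, after multiplying $\eta$ by a positive integer, we may take this to be a map $S^2\times X\to MU(c)$.

It remains to choose $\eta$. The classes $u\,c_1(\gamma_c)^k$ and $u\,c_{k+1}(-\gamma_c)$ have degrees $2n$ and $2n+2$. Both restrict non-trivially to $\Sigma^{2c-2}MU(1)$, the Thom space of $\gamma_1\oplus\bC^{c-1}$. As $c\geq2$, this is rationally a wedge of spheres. So the two classes have non-zero linear parts in $V^{2n}$ and $V^{2n+2}$. We first choose $\eta$ on $V^{2n}$ so that $\eta(u\,c_1(\gamma_c)^k)\neq0$. We then choose it on $V^{2n+2}$ so that
\[
 \eta\big(u\,c_{k+1}(-\gamma_c)\big)+c_1(TX)\,\eta\big(u\,c_k(-\gamma_c)\big)=0 .
\]
Since $\eta$ vanishes in degrees below $2n$, this says that $o$ pulls back to zero. Our map therefore lifts and gives a map $S^2\to\Gamma_0$. The value of $\kappa$ on it is $\int_Xh\cdot\eta(u\,c_1(\gamma_c)^k)$, which is not zero.
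\end{proof}

\end{document}
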